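\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\medskip\emph{Proof.}}{\hfill$\Box$\medskip}

\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Stone Duality and Decidability of\\ Locally Finite Discriminator Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  McKenzie and Valeriote asked which locally finite discriminator varieties have
  a decidable first-order theory. We study the question by representing algebras
  as étale spaces over Stone spaces. We first isolate a condition on the simple
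  members, called narrowness, and show that every discriminator variety which
  violates it is hereditarily undecidable. We then prove that narrowness, a
  chain condition, and decidability of the equational theory characterize the
  decidable varieties whose theory is determined by their finitely generated
  subvarieties. Finally, we remove the chain condition, and so answer the
  question, when the simple algebras are stable, come from a quasivariety, or
  have subalgebras closed under unions. The question remains open for narrow
  classes without the chain condition, if there are any.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The first-order theory of Boolean algebras is decidable, by a classical theorem
of Tarski. McKenzie and Valeriote~\cite{MV} showed that few varieties share this
property: a decidable locally finite variety is the product of a strongly
abelian, an affine, and a \emph{discriminator} variety. They described the
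possible strongly abelian factors and were left with two problems. One concerns
modules over finite rings. The other asks which locally finite discriminator
varieties are decidable. The finitely generated ones are~\cite{W,BW}, while
monadic algebras are not~\cite{Rubin}. Burris, McKenzie and Valeriote~\cite{BMV}
and Willard~\cite{Wi1} found homogeneity conditions on the simple members which
suffice for decidability. Matching undecidability theorems were obtained for the
discriminator varieties that arise from unary algebras~\cite{BMV,Wi1},
lattices~\cite{Wi2}, varieties~\cite{VW}, and certain groups~\cite{D}. Each of
these rests on the structure theory of the algebras in question.

Our approach comes from the non-commutative Stone duality of Bauer and
Cvetko-Vah~\cite{BC}. They identify skew Boolean algebras with intersections
with algebras of sections of étale maps, and obtain a badly behaved algebra by
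designing an étale space in which the difficulty lies in the way the stalks are
glued together. Skew Boolean algebras with intersections are the prototype of a
pointed discriminator variety~\cite{BL}. For arbitrary discriminator varieties
the representation by sections is older, and is due to Bulman-Fleming, Keimel
and Werner, see~\cite[IV.9]{BS}. We use it in both directions: to build algebras
whose gluing encodes a given graph, and to shrink the stalks of a given algebra
without affecting a given sentence.

This leads to a criterion which presupposes no structure theory. The class of
simple algebras is \emph{narrow} if each formula can distinguish only boundedly
many tuples of a simple algebra, even when it is evaluated in all possible simple
extensions. It is \emph{steady} if each formula can change only boundedly often
along a chain of finite simple algebras. We show that narrowness is necessary
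for decidability of any discriminator variety. In the locally finite case,
narrowness and steadiness together reduce the first-order theory to the
equational one. Narrowness implies steadiness for all stable classes, for all
quasivarieties, and for all classes in which unions of subalgebras are
subalgebras, so the problem is solved in these cases. They contain the unary
algebras and the varieties studied earlier, for which~\cite{Wi1,VW} give more
explicit descriptions. We do not know whether narrowness always implies
steadiness, and to that extent our solution of the general problem is incomplete.

Section~\ref{sec:preliminaries} collects background on discriminator varieties
and étale spaces, and defines the two conditions. In
Section~\ref{sec:undecidability} we prove that narrowness is necessary. In
Section~\ref{sec:decidability} we prove decidability for narrow and steady
classes, and in Section~\ref{sec:bounded} we determine the exact role of
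steadiness. In Section~\ref{sec:variations} we treat the three cases in which
steadiness is automatic.

\section{Preliminary definitions}
\label{sec:preliminaries}

We recall the algebraic and the topological notions first, and then introduce
narrow and steady classes.

\subsection{Discriminator varieties}

All languages are finite and all algebras are non-empty. The
\emph{discriminator} on a set is the ternary operation
\begin{equation*}
  t(a,b,c) =
  \begin{cases}
    c & \text{if $a = b$,}\\
    a & \text{if $a \neq b$.}
  \end{cases}
\end{equation*}
A \emph{discriminator variety} is a variety generated by algebras on which one
and the same term~$t$ is the discriminator. We fix such a variety~$\V$ and write
$\K$ for the class of all its members on which~$t$ is the discriminator.
By~\cite[IV.9]{BS}, $\V$ is congruence distributive and $\K$ consists of its
simple and one-element members. The class~$\K$ is axiomatized by universal
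sentences, so the compactness theorem applies to it. An \emph{extension} of
$A \in \K$ is a member of~$\K$ which has $A$ as a subalgebra. We write
$\gen{\bar a}$ for the subalgebra generated by~$\bar a$.

The variety is \emph{locally finite} if its finitely generated free algebras are
finite. In this case there are only finitely many quantifier-free types of
$n$-tuples, and each is described by a single formula. Examples arise by taking a
locally finite universal class, adding the discriminator as a new operation, and
generating a variety.

We call $\V$ \emph{decidable} if its first-order theory is decidable, and
\emph{hereditarily undecidable} if every subtheory is undecidable. We use the
following standard test~\cite{ELTT}. Suppose there are formulas, defining a
domain, an equivalence relation and an adjacency relation on tuples, such that
every finite graph is obtained by interpreting them in some member of~$\V$. Then
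$\V$ is hereditarily undecidable.

\subsection{Stone spaces and étale maps}

A \emph{Stone space} is a compact zero-dimensional Hausdorff space. An
\emph{étale $\K$-space} over a Stone space~$X$ is a local homeomorphism from a
Hausdorff space onto~$X$ whose stalks $A_x$ are members of~$\K$, with continuous
operations. Its continuous global sections form a subalgebra~$\Gamma$ of
$\prod_x A_x$, so $\Gamma \in \V$. The converse is the representation theorem
\cite[Theorem~IV.9.4]{BS}.

\begin{theorem}[Bulman-Fleming, Keimel \& Werner]
  \label{th:representation}
  Every member of~$\V$ is isomorphic to the algebra of global sections of an
  étale $\K$-space.
\end{theorem}

Sections given on the pieces of a clopen partition of~$X$ can be \emph{patched}
into one section. In particular, every element of every stalk lies on a global
section. For a formula~$\varphi$ and sections~$\bar f$ we put
\begin{equation*}
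  \tv{\varphi(\bar f)} = \set{x \in X \mid A_x \models \varphi(\bar f(x))}.
\end{equation*}
This set is clopen if $\varphi$ is quantifier-free and open if $\varphi$ is
existential. A set of the form $\tv{u \neq v}$ is called a \emph{support}. By
patching, a clopen subset of a support is again a support. We code a support by
the pair $(u,v)$, which allows us to quantify over supports in~$\Gamma$.

\begin{lemma}
  \label{lemma:definable}
  The following relations are first-order definable in~$\Gamma$, by formulas
  which do not depend on the étale space:
  \begin{enumerate}
  \item the support $U$ is contained in the support $W$;
  \item the support $U$ is contained in $\tv{\theta(\bar f)}$, for a given
    existential formula~$\theta$;
  \item the support $U$ is a singleton $\set{x}$ and
    $A_x \models \varphi(\bar f(x))$, for a given formula~$\varphi$.
  \end{enumerate}
\end{lemma}

\begin{proof}
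  \begin{enumerate}
  \item We have $\tv{u \neq v} \subseteq \tv{f \neq g}$ precisely when
    $t(f,g,u) = t(f,g,v)$.
  \item The inclusion $U \subseteq \tv{f = g}$ says that no non-empty support is
    contained in both $U$ and $\tv{f \neq g}$. A quantifier-free formula fails
    somewhere in~$U$ precisely when its equations have constant truth values,
    which falsify it, on some non-empty support contained in~$U$. An existential
    formula holds throughout~$U$ precisely when there are sections which witness
    it throughout~$U$, because $U$ is compact and local witnesses can be patched.
  \item Singletons are the minimal non-empty supports. In $\varphi$ replace every
    equation $p = q$ by $U \subseteq \tv{p = q}$.
  \end{enumerate}
\end{proof}

\subsection{Narrow and steady classes}

Let $\varphi(\bar x)$ be a formula and $A \in \K$. Tuples $\bar a$ and $\bar a'$
of~$A$ are \emph{$\varphi$-inseparable} if
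$B \models \varphi(\bar a) \leftrightarrow \varphi(\bar a')$ for every
extension~$B$ of~$A$. This is an equivalence relation. We say that $\K$ is
\emph{narrow} if for every formula~$\varphi$ there is a number~$N$ such that
$\varphi$-inseparability has at most $N$ classes in every $A \in \K$.

An inclusion $A \leq B$ \emph{preserves}~$\varphi$ if the same tuples of~$A$
satisfy $\varphi$ in $A$ and in~$B$. We say that $\K$ is \emph{steady} if for
every formula~$\varphi$ there is a number~$N$ such that, in every chain
$A_0 \leq A_1 \leq \cdots \leq A_r$ of finite members of~$\K$, at most $N$ of the
inclusions $A_i \leq A_{i+1}$ fail to preserve~$\varphi$.

For example, sets and vector spaces over a finite field give narrow classes,
because tuples of the same quantifier-free type are conjugate by an automorphism
in every extension. Chains do not, because any one pair of neighbours in a finite
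chain can be made to satisfy $\exists y \,.\, x < y < x'$ while the others do
not. For a less obvious example, take the sets with a unary operation~$f$ which
moves at most one element. This class is not narrow, since any element of a set
on which $f$ is the identity can be made the only solution of
$\exists y \,.\, y \neq x \land f(y) = x$.

\section{Undecidability}
\label{sec:undecidability}

In this section $\V$ need not be locally finite. We build an étale space whose
stalks are all equal to one algebra~$A$, except at certain isolated points, where
they are extensions of~$A$. Near a limit point a section is constant with a value
in~$A$, so the extensions which accumulate there all test the same element. By
nesting limit points we make them act as the gates of a Boolean circuit.

\subsection{Derivatives of Stone spaces}

The limit points have to be visible to first-order logic, so we use the
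derivative that underlies the Tarski--Ershov classification of Boolean algebras,
see~\cite[\S 18]{Kop}. For a Stone space~$X$ let $X'$ be the boundary of the
closure of the set of isolated points. Put $X^{(0)} = X$ and
$X^{(d+1)} = (X^{(d)})'$. These are closed subsets, and
$U^{(d)} = U \cap X^{(d)}$ for clopen~$U$. We call an isolated point of $X^{(d)}$
a \emph{$d$-point}.

A clopen set misses~$X'$ precisely when it is the join of an atomic and an
atomless element of the Boolean algebra of clopen sets. The clopen algebra of
$X^{(d)}$ is the quotient of that of~$X$ by the ideal of sets which miss
$X^{(d)}$. By induction on~$d$, this ideal is first-order definable. So is the
property that $U \cap X^{(d)}$ is a singleton, in which case we say that $U$
\emph{names} the $d$-point it contains. The sets which name a given $d$-point
form a neighbourhood base at that point.

\begin{lemma}
  \label{lemma:padding}
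  For every $d$ there is a Stone space $Z_d$ such that $Z_d^{(d)}$ is non-empty
  and has no isolated points.
\end{lemma}

\begin{proof}
  Let $Z_0$ be the Cantor set. Suppose a metrizable $Z_d$ is given, and choose a
  sequence $(z_n)$ which visits each of its non-empty open subsets infinitely
  often. Let $Y$ be the sum of a point and the Cantor set, and let
  $(\omega \times Y) \cup \set{\infty}$ be the one-point compactification. The
  closed subspace
  \begin{equation*}
    Z_{d+1} = (Z_d \times \set{\infty}) \cup
    \set{(z_n, (n,y)) \mid n \in \omega,\ y \in Y}
  \end{equation*}
  of the product is metrizable, and its derivative is $Z_d \times \set{\infty}$.
\end{proof}

\subsection{From circuits to spaces}

Fix a formula $\varphi(\bar x)$ in $k$ variables, an algebra $A \in \K$ with at
least two elements, and a finite family $(B_j)_{j \in J}$ of extensions of~$A$.
A \emph{circuit} of depth~$0$ is an element of~$J$, and a circuit of depth $d+1$
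is a non-empty finite set of circuits of depth~$d$. A circuit~$c$ of depth at
most~$4$ computes a subset $\val{c}$ of $A^k$, namely
\begin{align*}
  \val{j} &= \set{\bar a \in A^k \mid B_j \models \varphi(\bar a)}
  && \text{in depth $0$,}\\
  \val{c} &= \textstyle\bigcap_{e \in c} \val{e}
  && \text{in depth $1$,}\\
  \val{c} &= \textstyle\bigcup_{e \in c} \val{e}
  && \text{in depths $2$ and $4$,}\\
  \val{c} &= \textstyle\bigcup_{e \in c} \val{e} - \bigcap_{e \in c} \val{e}
  && \text{in depth $3$.}
\end{align*}
To every circuit~$c$ we assign a Stone space $X_c$ with a distinguished
point~$\infty_c$. For $j \in J$ the space $X_j$ is a single point, which we call
an \emph{input} with label~$j$. If $c$ has depth $d+1$, take the sum of countably
infinitely many copies of~$X_e$, for each $e \in c$, and of countably infinitely
many copies of~$Z_d$. Let $X_c$ be its compactification by the point~$\infty_c$.

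We claim that $X_c^{(d)} = \set{\infty_c}$ when $c$ has depth~$d$. Suppose this
holds in depth~$d$ and let $c$ have depth $d+1$. Then $X_c^{(d)}$ consists
of~$\infty_c$, the points $\infty_e$ in the copies of the spaces~$X_e$, and the
copies of $Z_d^{(d)}$. Thus the $d$-points of~$X_c$ are exactly the copies of the
points~$\infty_e$, and $X_c^{(d+1)} = \set{\infty_c}$.

We make an étale $\K$-space over~$X_c$ by starting with $X_c \times A$, where $A$
is discrete, and enlarging the stalk to~$B_j$ at each input with label~$j$. This
is possible because inputs are isolated. Let $\Gamma_c \in \V$ be the algebra of
sections. Since $A$ has two distinct elements, every clopen subset of~$X_c$ is a
support.

\subsection{From spaces to graphs}

Let $c$ have depth~$5$ and let $\bar f \in \Gamma_c^k$. For $d \leq 4$ we define
what it means that $\bar f$ \emph{passes} at a $d$-point~$z$ of~$X_c$:
\begin{itemize}
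\item for $d = 0$, the stalk at $z$ satisfies $\varphi(\bar f(z))$;
\item for $d = 1$, $\bar f$ passes at all $0$-points in some neighbourhood
  of~$z$;
\item for $d = 2$ and $d = 4$, every neighbourhood of~$z$ contains a
  $(d-1)$-point at which $\bar f$ passes;
\item for $d = 3$, every neighbourhood of~$z$ contains a $2$-point at which
  $\bar f$ passes and a $2$-point at which it does not.
\end{itemize}
By Lemma~\ref{lemma:definable}, the statement that $\bar f$ passes at the
$d$-point named by~$U$ is expressed by a formula which depends only on $\varphi$
and~$d$.

\begin{lemma}
  \label{lemma:passes}
  Let $e$ have depth $d \leq 4$, and suppose $\bar f$ has the constant value
  $\bar a \in A^k$ on one of the copies of~$X_e$ used in the construction
  of~$X_c$. Then $\bar f$ passes at the point~$\infty_e$ of this copy if, and
  only if, $\bar a \in \val{e}$.
\end{lemma}

\begin{proof}
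  For $d = 0$ this is the definition. For $d > 0$, the copy is a clopen
  neighbourhood of~$\infty_e$, and its $(d-1)$-points are the copies of
  $\infty_{e'}$ with $e' \in e$. Every neighbourhood of~$\infty_e$ contains copies
  of $\infty_{e'}$ for all $e' \in e$. By induction, the clauses which define
  passing therefore reduce to those which define~$\val{e}$.
\end{proof}

\begin{theorem}
  \label{th:undecidable}
  If $\K$ is not narrow then the finite graphs are interpretable in~$\V$, and
  $\V$ is hereditarily undecidable.
\end{theorem}

\begin{proof}
  Let $\varphi$ witness the failure of narrowness, and let $G$ be a graph with
  $n \geq 1$ vertices. There is $A \in \K$ with $n+2$ tuples no two of which are
  $\varphi$-inseparable. Choose finitely many extensions $(B_j)_{j \in J}$ which
  separate all pairs of them, and for $\bar a \in A^k$ put
  $r(\bar a) = \set{j \in J \mid \bar a \in \val{j}}$. At least $n$ values of the
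  map~$r$ are different from $\emptyset$ and~$J$. We identify the vertices of~$G$
  with $n$ such values.

  A vertex $v$ is a non-empty subset of~$J$, hence a circuit of depth~$1$.
  Consider the circuits
  \begin{equation*}
    p_v = \set{v}, \qquad
    q_v = \set{v \cup \set{j} \mid j \in J - v}, \qquad
    e_v = \set{p_v, q_v}.
  \end{equation*}
  We have $\bar a \in \val{p_v}$ when $r(\bar a) \supseteq v$, and
  $\bar a \in \val{q_v}$ when $r(\bar a) \supsetneq v$. Hence
  $\val{e_v} = r^{-1}(v)$. Let $c$ be the circuit of depth~$5$ whose elements are
  $\set{e_v}$ for all vertices~$v$, and $\set{e_v, e_w}$ for all edges $vw$.

  For $\bar f, \bar g \in \Gamma_c^k$ let $\rho(\bar f, \bar g)$ say that every
  neighbourhood of~$\infty_c$ contains a $4$-point at which both tuples pass. Let
  $\eta(\bar f, \bar g)$ say that they pass at the same $4$-points in some
  neighbourhood of~$\infty_c$. Since $\infty_c$ is the only $5$-point, these
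  relations are defined by formulas which depend only on~$\varphi$.

  The tuples $\bar f$ and $\bar g$ are constant, with values
  $\bar a = \bar f(\infty_c)$ and $\bar b = \bar g(\infty_c)$, on all but
  finitely many of the summands of~$X_c$. By Lemma~\ref{lemma:passes},
  $\rho(\bar f, \bar g)$ holds precisely when $r(\bar a)$ and $r(\bar b)$ are
  equal or adjacent vertices of~$G$. If both are vertices, then
  $\eta(\bar f, \bar g)$ holds precisely when they are equal. Every
  $\bar a \in A^k$ occurs as a value at~$\infty_c$. Therefore the domain
  $\rho(\bar f, \bar f)$, the equivalence relation~$\eta$, and the adjacency
  relation $\rho \land \lnot \eta$ interpret $G$ in~$\Gamma_c$.
\end{proof}

\section{Decidability}
\label{sec:decidability}

From now on $\V$ is locally finite. We say that $\V$ has the \emph{bounded model
property} if every sentence which has a model in~$\V$ has a model in a finitely
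generated subvariety. Our aim is to derive this property by passing from an étale
space to an open subspace with stalks of bounded size.

\subsection{From algebras to trees}

A \emph{tree of algebras} is a non-empty subtree $T \subseteq 2^{<\omega}$
without leaves, together with finite algebras $A_s \in \K$ for $s \in T$, such
that $A_s \leq A_{s'}$ whenever $s'$ extends~$s$. We allow $A_s$ to be the empty
set at finitely many nodes. Let $X$ be the Stone space of branches of~$T$ and
$[s]$ the set of branches through~$s$. The union of the sets $[s] \times A_s$,
with the discrete topology in the second coordinate, is an étale $\K$-space. Its
stalk $A_x$ is the union of the algebras along~$x$, and its sections are the
locally constant maps~$f$ on~$X$ with $f(x) \in A_x$.

\begin{lemma}
  \label{lemma:trees}
  Every countable member of~$\V$ is isomorphic to the algebra of sections of a
  tree of algebras.
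\end{lemma}

\begin{proof}
  By Theorem~\ref{th:representation} we may assume that the algebra is the
  algebra~$\Gamma$ of sections over some Stone space~$Y$. Write it as the union of
  a chain of finite subalgebras~$\Gamma_l$. Let $P_l$ be the finite partition
  of~$Y$ generated by the sets $\tv{f = g}$ with $f, g \in \Gamma_l$. For
  $U \in P_l$ the restrictions to~$U$ of the elements of~$\Gamma_l$ form a finite
  algebra~$A_U$. It embeds in every stalk over~$U$, so $A_U \in \K$. If
  $W \in P_{l+1}$ is contained in~$U$ then restriction embeds $A_U$ in~$A_W$, and
  we rename elements so that these embeddings become inclusions.

  The partitions are the levels of a finitely branching forest. We turn it into a
  binary tree by inserting nodes, each of which repeats the algebra of its
  predecessor, or carries the empty set if it precedes the roots. An element
  $f \in \Gamma_l$ determines the section whose value on the branches through
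  $U \in P_l$ is the restriction of $f$ to~$U$. This is an embedding of~$\Gamma$.
  It is onto because, by compactness, every section of the tree is given by
  elements of the algebras~$A_U$ at a single level, and these can be patched
  in~$\Gamma$.
\end{proof}

\subsection{Existential equivalence relations}

Call a formula $\psi(\bar x, \bar x')$ a \emph{finite equivalence} if, for some
number~$M$, it defines an equivalence relation with at most $M$ classes in every
member of~$\K$. Existential formulas are the ones which spread from a stalk to the
nearby stalks, and narrowness enters only through the following lemma.

\begin{lemma}
  \label{lemma:existential}
  If $\K$ is narrow then for every finite equivalence~$\psi$ there is an
  existential finite equivalence~$\eps$ such that $\K \models \eps \to \psi$.
\end{lemma}

\begin{proof}
  Let $M$ bound the number of classes of~$\psi$, and let $N$ bound the number of
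  $\psi$-inseparability classes of pairs of tuples. By Ramsey's theorem there
  is~$R$ such that every colouring of the pairs from an $R$-element set with $N$
  colours has a homogeneous set of size $M+1$.

  Consider tuples $\bar a_1, \ldots, \bar a_R$ in some $A \in \K$, and colour
  $i < j$ by the inseparability class of $(\bar a_i, \bar a_j)$. Let $H$ be a
  homogeneous set of size $M+1$. In any extension of~$A$ some pair $i < j$
  from~$H$ satisfies~$\psi$, hence all of them do. So there are $i < j$ such that
  $\psi(\bar a_i, \bar a_j)$ holds in every extension of~$A$. By compactness this
  follows from a finite part of the diagram of~$A$. In other words,
  $(\bar a_i, \bar a_j)$ satisfies in~$A$ an existential formula which implies
  $\psi$ in~$\K$.

  By compactness again, finitely many such formulas suffice for all $A$ and all
  $\bar a_1, \ldots, \bar a_R$. Let $\eps_0$ be their disjunction, enlarged so as
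  to be reflexive and symmetric. It still implies~$\psi$. In each member of~$\K$
  the graph defined by~$\eps_0$ has no independent set of size~$R$. Hence it has
  fewer than $R$ components, and each has diameter less than~$2R$, because
  alternate vertices of a shortest path are independent. Let $\eps$ say that
  $\bar x$ and $\bar x'$ are joined by an $\eps_0$-path of length at most~$2R$.
\end{proof}

\subsection{Small subspaces}

Let $\Delta$ be a finite set of formulas closed under subformulas. We write
$A \preceq_\Delta B$ if $A \leq B$ and the inclusion preserves all formulas
in~$\Delta$. The Tarski--Vaught theorem on unions holds for this relation, with
the usual proof: if all inclusions in a directed family are
$\preceq_\Delta$-inclusions, then so are the inclusions into its union. If $\K$
is steady, there is a bound on the number of steps in a chain of finite members
which are not $\preceq_\Delta$-inclusions.

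\begin{lemma}
  \label{lemma:small}
  If $\K$ is steady then there is an increasing function $h$ such that every
  $n$-element subset of an algebra $A \in \K$ is contained in some
  $D \preceq_\Delta A$ with at most $h(n)$ elements.
\end{lemma}

\begin{proof}
  Let $\bar c$ be a tuple in~$A$. Among the finite chains of finite subalgebras
  of~$A$ which contain~$\bar c$, choose one with the greatest number of steps
  that are not $\preceq_\Delta$-inclusions, and let $D$ be its last member. By
  maximality, $B \preceq_\Delta B'$ for all finite $B$ and $B'$ with
  $D \leq B \leq B' \leq A$. Since $A$ is the directed union of these,
  $D \preceq_\Delta A$.

  For each~$l$ there is a formula which says that $\bar c$ lies in some
  $D \preceq_\Delta A$ with at most $l$ elements. We have shown that every tuple
  of length~$n$ in a member of~$\K$ satisfies one of these formulas. By
  compactness one value of~$l$ works for all of them.
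\end{proof}

\begin{lemma}
  \label{lemma:subtree}
  If $\K$ is steady then there is a number~$n$ such that every tree of algebras
  $(A_s)_{s \in T}$ contains a tree of algebras $(D_s)_{s \in T}$ with
  $D_s \leq A_s$, $|D_s| \leq n$, and $D_x \preceq_\Delta A_x$ for every
  branch~$x$.
\end{lemma}

\begin{proof}
  We define $D_s$ by recursion. If $A_s$ is empty, so is~$D_s$. Otherwise let $D$
  be the value at the predecessor of~$s$, or the empty set if $s$ is the root. If
  $D$ is non-empty and $D \preceq_\Delta A_s$, put $D_s = D$. If not, use
  Lemma~\ref{lemma:small} to choose $D_s \preceq_\Delta A_s$ which contains~$D$
  and has at most $h(|D|)$ elements.

  When the second case occurs with $D$ non-empty, $D \leq D_s$ is not a
  $\preceq_\Delta$-inclusion. By steadiness the second case occurs a bounded
  number of times along any branch, so the sizes of the $D_s$ are bounded by an
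  iterate of~$h$. For a branch~$x$ and all sufficiently long $s$ on it we have
  $D_x = D_s \preceq_\Delta A_s$. We also have $A_s \preceq_\Delta A_x$ for
  sufficiently long~$s$, by steadiness and the theorem on unions. Hence
  $D_x \preceq_\Delta A_x$.
\end{proof}

The next proof patches local witnesses into global ones, as in the
Feferman--Vaught theorems for sheaves~\cite{Comer,BW}.

\begin{proposition}
  \label{prop:bounded}
  Suppose $\K$ is narrow and steady. If a sentence has a model in~$\V$, then it
  holds in the algebra of sections of a tree of algebras of bounded size. In
  particular, $\V$ has the bounded model property.
\end{proposition}

\begin{proof}
  Let $\sigma$ be the sentence, written in prenex form with $m \geq 1$
  quantifiers. We define existential finite equivalences $\eps_j$ on $j$-tuples,
  for $j = m, \ldots, 1$. Let $\eps_m$ say that two $m$-tuples satisfy the same
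  equations from the matrix of~$\sigma$. Given $\eps_{j+1}$, consider the formula
  which says that the tuples $\bar x y$ and the tuples $\bar x' y$ meet the same
  $\eps_{j+1}$-classes as $y$ varies. It is a finite equivalence, and we let
  $\eps_j$ be the one obtained from it by Lemma~\ref{lemma:existential}. Let
  $\eps_0$ be the true sentence. Then for all $j < m$
  \begin{equation}
    \label{eq:forth}
    \K \models \eps_j(\bar x, \bar x') \to
    \forall y \, \exists y' \,.\, \eps_{j+1}(\bar x y, \bar x' y').
  \end{equation}
  Let $\Delta$ be the closure under subformulas of the formulas $\eps_{j+1}$ and
  \begin{equation*}
    \exists y_1 \cdots \exists y_r \,.\,
    \textstyle\bigwedge_{p < q} \lnot \eps_{j+1}(\bar x y_p, \bar x y_q),
  \end{equation*}
  where $j < m$ and $r$ ranges up to the bound on the number of
  $\eps_{j+1}$-classes. If $D \preceq_\Delta A$ and $\bar d \in D^j$, then the
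  tuples $\bar d y$ meet equally many classes in $D$ and in~$A$, and inequivalent
  tuples of~$D$ remain inequivalent in~$A$. Therefore
  \begin{equation}
    \label{eq:representatives}
    \text{for every $b \in A$ there is $d \in D$ with
      $A \models \eps_{j+1}(\bar d b, \bar d d)$.}
  \end{equation}

  By the Löwenheim--Skolem theorem and Lemma~\ref{lemma:trees}, $\sigma$ holds in
  the algebra~$\Gamma$ of sections of a tree $(A_s)$. Let $\Gamma' \leq \Gamma$ be
  the algebra of sections of the tree $(D_s)$ provided by
  Lemma~\ref{lemma:subtree}. Say that $\bar f \in \Gamma^j$ and
  $\bar g \in (\Gamma')^j$ \emph{match} if
  $A_x \models \eps_j(\bar f(x), \bar g(x))$ for every branch~$x$. We show that
  matching tuples of length $j < m$ can be extended back and forth.

  Let $f \in \Gamma$ and let $x$ be a branch. By~\eqref{eq:forth}
  and~\eqref{eq:representatives} there is $d \in D_x$ such that
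  \begin{equation*}
    A_x \models \eps_{j+1}(\bar f(x) f(x), \bar g(x) d).
  \end{equation*}
  Take a node~$s$ on~$x$ such that $\bar f$, $f$ and $\bar g$ are constant
  on~$[s]$, $d \in D_s$, and $A_s$ contains the values of these sections together
  with witnesses for the existential formula. Then the formula holds, with the
  same~$d$, at every point of~$[s]$. Finitely many such sets $[s]$ cover the
  space, and we may take them disjoint because any two are nested or disjoint.
  Patching the elements~$d$ gives $g \in \Gamma'$ such that $\bar f f$ and
  $\bar g g$ match. If instead $g \in \Gamma'$ is given, the same argument
  produces $f \in \Gamma$, using only~\eqref{eq:forth}.

  The empty tuples match. Matching $m$-tuples satisfy the same equations from the
  matrix of~$\sigma$, because an equation between sections holds when it holds at
  every point. It follows that $\Gamma' \models \sigma$. Finally, $\Gamma'$ lies
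  in the variety generated by the members of~$\K$ with at most~$n$ elements, of
  which there are finitely many up to isomorphism.
\end{proof}

It remains to combine two semidecision procedures, in the manner of
Harrop~\cite{Harrop}. The reduction to Rabin's theorem is the one used for
finitely generated varieties in~\cite{W,BW}. We include it because we need it to
be uniform.

\begin{theorem}
  \label{th:decidable}
  Suppose $\K$ is narrow and steady. Then $\V$ is decidable if, and only if, its
  equational theory is decidable.
\end{theorem}

\begin{proof}
  Only the ``if'' part needs a proof. The identities of~$\V$ form a recursive set
  of axioms, so the theory of~$\V$ is recursively enumerable. We show that the
  set of sentences with a model in~$\V$ is recursively enumerable as well.

  We can compute the free algebra on $n$ generators, by listing terms until the
  list is closed under the operations up to identities of~$\V$. An algebra with
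  at most $n$ elements is in~$\V$ when it is a quotient of this one. So we can
  compute the finite list~$L_n$ of members of~$\K$ whose universe is a subset of
  $\set{1, \ldots, n}$. By Proposition~\ref{prop:bounded}, and after renaming
  elements along the branches, $\sigma$ has a model in~$\V$ precisely when, for
  some~$n$, it holds for the sections of a tree $(D_s)$ with labels in
  $L_n \cup \set{\emptyset}$.

  For given $\sigma$ and~$n$ we express this in the monadic second-order theory of
  the binary tree, which is decidable~\cite{Rabin}. The tree~$T$ and its labels
  are given by finitely many sets of nodes, subject to the conditions that labels
  increase and that every branch reaches a non-empty label. A section is given by
  disjoint sets $F_1, \ldots, F_n \subseteq T$, closed under extension in~$T$,
  such that $a \in D_s$ for $s \in F_a$ and every branch meets some~$F_a$. An
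  equation between sections holds when it holds in~$D_s$ at every node~$s$ at
  which $D_s$ is non-empty and all the sections involved have a value. Quantifiers
  over sections become quantifiers over sets of nodes, and the translation is
  computable from $\sigma$ and~$L_n$.
\end{proof}

\noindent
The condition on the equational theory holds whenever $\V$ is finitely based,
since a locally finite variety is generated by its finite members.

\section{The bounded model property}
\label{sec:bounded}

Steadiness is exactly what is needed for the reduction to finitely generated
subvarieties. To see this we first describe how it can fail.

\begin{lemma}
  \label{lemma:last}
  If $\K$ is not steady then there is a formula $\varphi$ with the following
  property. For every~$r$ there are a chain $A_0 \leq \cdots \leq A_r$ in~$\K$
  and tuples $\bar a_j$ in~$A_j$ such that, for all $i < j \leq r$,
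  \begin{equation*}
    A_j \models \varphi(\bar a_i) \land \lnot \varphi(\bar a_j).
  \end{equation*}
\end{lemma}

\begin{proof}
  Write formulas with $\lnot$, $\land$ and $\exists$, and let $\varphi$ be a
  shortest one for which steadiness fails. It is neither atomic nor a Boolean
  combination of shorter formulas, so $\varphi = \exists y \,.\, \psi$. The number
  of steps of a chain which fail to preserve~$\psi$ is bounded. Hence there is a
  chain in which all steps preserve~$\psi$ and at least $r+1$ steps fail to
  preserve~$\varphi$. Along it $\varphi$ can change only from false to true. Let
  $A_0, \ldots, A_r$ be the lower ends of $r+1$ such steps, and let $\bar a_j$ be a
  tuple at which $\varphi$ changes in the step that starts at~$A_j$.
\end{proof}

\begin{proposition}
  \label{prop:unbounded}
  If $\K$ is narrow but not steady, then $\V$ does not have the bounded model
  property.
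\end{proposition}

\begin{proof}
  Take $\varphi$ from Lemma~\ref{lemma:last} and, by
  Lemma~\ref{lemma:existential}, an existential finite equivalence~$\eps$ which
  implies $\varphi(\bar x) \leftrightarrow \varphi(\bar x')$. In the chains of
  Lemma~\ref{lemma:last} the formula $\eps(\bar a_i, \bar a_j)$ fails in~$A_j$ for
  $i < j$, so it fails in $\gen{\bar a_0, \ldots, \bar a_j}$. This is a
  quantifier-free property of $\bar a_0, \ldots, \bar a_j$. By compactness some
  member of~$\K$ contains an infinite sequence $(\bar a_j)$ such that
  $\eps(\bar a_i, \bar a_j)$ fails in $B_j = \gen{\bar a_0, \ldots, \bar a_j}$
  whenever $i < j$. In particular $B_1$ has at least two elements. Since $\eps$
  has finitely many classes in $B = \bigcup_j B_j$, for infinitely many~$j$ there
  is $i < j$ such that $B \models \eps(\bar a_i, \bar a_j)$.

  Let $\sigma$ say that the algebra has at least two elements, and that for every
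  non-empty support~$U$ there are $\bar f$ and $\bar g$ such that the open set
  $U \cap \tv{\eps(\bar f, \bar g)}$ is not closed. The last condition means that
  there is no largest support contained in this set, so $\sigma$ is first-order by
  Lemma~\ref{lemma:definable}.

  Consider the full binary tree with $A_s = B_{1+l}$, where $l$ is the number of
  ones in~$s$. Every non-empty support contains a set $[s]$ with $A_s = B_j$ and
  $B \models \eps(\bar a_i, \bar a_j)$ for some $i < j$. Take sections
  $\bar f$ and $\bar g$ with values $\bar a_i$ and $\bar a_j$ on~$[s]$. The branch
  $s000\ldots$ has the stalk~$B_j$ and lies outside
  $\tv{\eps(\bar f, \bar g)}$. It is the limit of the branches
  $s0^l111\ldots$, which have the stalk~$B$ and lie inside. So $\sigma$ has a
  model in~$\V$.

  Suppose $\sigma$ has a model in a finitely generated subvariety. We may take it
  to be countable and represent it by a tree of algebras. The non-empty labels
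  belong to the subvariety and to~$\K$, so their sizes are bounded by Jónsson's
  lemma~\cite[IV.6]{BS}. Let $A_s$ have maximal size. It has at least two
  elements, hence $[s]$ is a support. All stalks over $[s]$ are equal to~$A_s$,
  so every set $[s] \cap \tv{\eps(\bar f, \bar g)}$ is clopen. This
  contradicts~$\sigma$.
\end{proof}

Theorems~\ref{th:undecidable} and~\ref{th:decidable}, together with
Propositions~\ref{prop:bounded} and~\ref{prop:unbounded}, give the following
characterization.

\begin{theorem}
  \label{th:characterization}
  A locally finite discriminator variety is decidable and has the bounded model
  property if, and only if, $\K$ is narrow and steady and the equational theory
  is decidable.
\end{theorem}

\section{Variations}
\label{sec:variations}

We now give three conditions under which steadiness follows from narrowness. A
formula $\theta(\bar x, \bar y)$ has the \emph{order property} if some member
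of~$\K$ contains infinite sequences of tuples such that
$\theta(\bar a_i, \bar b_j)$ holds precisely when $i < j$. We call $\K$
\emph{stable} if no quantifier-free formula has the order property. A sequence of
tuples is \emph{indiscernible} if increasing subsequences of equal length have the
same quantifier-free type.

We use two standard facts~\cite[II.2]{Shelah}. The formulas without the order
property are closed under Boolean combinations. And in a stable class the
quantifier-free type of finitely many terms of an infinite indiscernible sequence
does not depend on their order. If any two of the sets
$\theta(\bar a, A) = \set{\bar b \mid A \models \theta(\bar a, \bar b)}$ are equal
or disjoint, in every $A \in \K$, then $\theta$ does not have the order property.
Thus, for instance, unary algebras and modules give stable classes.

\begin{proposition}
  \label{prop:stable}
  If $\K$ is narrow and stable then it is steady.
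\end{proposition}

\begin{proof}
  Suppose $\K$ is not steady. Take $\varphi$ from Lemma~\ref{lemma:last} and let
  $N$ bound the number of $\varphi$-inseparability classes. Every sufficiently
  long sequence of tuples has a subsequence of length $N+1$ all of whose
  permutations have the same quantifier-free type. Indeed, otherwise Ramsey's
  theorem and compactness would give an infinite indiscernible sequence whose
  first $N+1$ terms lack this symmetry, contrary to stability.

  Choose such a subsequence $\bar c_0, \ldots, \bar c_N$ of a sequence given by
  Lemma~\ref{lemma:last}, and let $C$ be the subalgebra it generates. By the
  lemma, $C$ has an extension in which $\varphi$ fails at $\bar c_N$ and holds at
  the other~$\bar c_i$. Every permutation of the tuples extends to an automorphism
  of~$C$. Hence for each~$j$ there is an extension in which $\varphi$ fails
  at~$\bar c_j$ and holds at the others. So $C$ has $N+1$ inseparability classes,
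  a contradiction.
\end{proof}

Say that $\K$ \emph{comes from a quasivariety} if $t$ is one of the operation
symbols and the reducts of the members of~$\K$ to the other symbols are closed
under finite products. Every locally finite quasivariety gives such a class when
the discriminator is added.

\begin{proposition}
  \label{prop:quasivariety}
  If $\K$ is narrow and comes from a quasivariety then it is stable.
\end{proposition}

\begin{proof}
  In~$\K$ every quantifier-free formula is equivalent to a Boolean combination of
  equations which do not mention~$t$. If $\K$ is not stable, there are therefore
  such an equation $\theta(\bar x, \bar y)$, an algebra $S \in \K$, which we may
  take to be finite, and tuples $\bar a$ and $\bar a'$ such that
  $P = \theta(\bar a, S)$ and $Q = P \cap \theta(\bar a', S)$ satisfy
  $\emptyset \neq Q \subsetneq P$. Keeping $S$ and $\bar a$ fixed, choose
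  $\bar a'$ so that $Q$ is maximal with this property. Let
  $\varphi(\bar x, \bar x')$ say that for some~$\bar z$
  \begin{equation*}
    \theta(\bar x, \cdot) \cap \theta(\bar x', \cdot) \subsetneq
    \theta(\bar x, \cdot) \cap \theta(\bar z, \cdot) \subsetneq
    \theta(\bar x, \cdot).
  \end{equation*}
  Make the power $S^n$ of the reduct into a member of~$\K$ by adding the
  discriminator. For $F \subseteq \set{1, \ldots, n}$ let $\bar c_F$ be the tuple
  of~$S^n$ which is $\bar a'$ in the coordinates from~$F$ and $\bar a$ in the
  others. Solution sets of~$\theta$ in $S^n$ are products of solution sets in~$S$.
  So $\varphi(\bar c_\emptyset, \bar c_F)$ holds when $F$ has two elements, and by
  maximality of~$Q$ it fails when $F$ has one.

  The map $S^n \to S^{n+1}$ which duplicates the $j$-th coordinate is an
  embedding, since injective maps preserve the discriminator. In this extension
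  $\varphi(\bar c_\emptyset, \bar c_{\set{i}})$ holds only for $i = j$. Hence
  $S^n$ has at least $n$ inseparability classes, and $\K$ is not narrow.
\end{proof}

Say that $\K$ \emph{has unions} if in each of its members the union of two
subalgebras is a subalgebra. This covers unary algebras, and also graphs, orders
and other relational structures, with or without unary operations, when the
relations are coded by operations which return one of their arguments.

\begin{proposition}
  \label{prop:unions}
  If $\K$ is narrow and has unions then it is stable.
\end{proposition}

\begin{proof}
  Suppose $\K$ is not stable. By Ramsey's theorem and compactness there are a
  quantifier-free formula~$\theta$ and an indiscernible sequence
  $(\bar a_i)_{i \in \mathbb{Q}}$ such that, for $i \neq j$,
  $\theta(\bar a_i, \bar a_j)$ holds precisely when $i < j$. By appending the
  values of finitely many terms we may assume that each $\bar a_i$ enumerates a
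  subalgebra. By indiscernibility, an element which occurs in two of the tuples
  occurs in all of them. For finite non-empty $I \subseteq \mathbb{Q}$ the entries
  of the tuples $\bar a_i$ with $i \in I$ form an algebra $A_I \in \K$.

  Let $\varphi(\bar x, \bar x')$ say that there is $\bar z$ such that
  $\theta(\bar x, \bar z) \land \lnot \theta(\bar x', \bar z)$ and no entry
  of~$\bar z$ occurs in exactly one of $\bar x$ and~$\bar x'$. Let $i < i'$ be
  in~$I$. If some $j \in I$ lies between them, then $\bar a_j$ witnesses
  $\varphi(\bar a_i, \bar a_{i'})$ in~$A_I$. If not, then all entries of an
  admissible~$\bar z$ occur in tuples $\bar a_l$ with $l < i$ or $l > i'$. By
  indiscernibility $\theta(\bar a_i, \bar z)$ and $\theta(\bar a_{i'}, \bar z)$
  are then equivalent, so $\varphi(\bar a_i, \bar a_{i'})$ fails in~$A_I$.

  Now take $I = \set{0, 1, \ldots, n}$. Adding $j + \frac{1}{2}$ to~$I$ gives an
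  extension of~$A_I$ in which $\varphi(\bar a_i, \bar a_{i+1})$ holds only for
  $i = j$. Hence $\K$ is not narrow.
\end{proof}

Combining the three propositions with Theorems~\ref{th:undecidable}
and~\ref{th:decidable}, we obtain the answer to the question of McKenzie and
Valeriote in these cases.

\begin{theorem}
  \label{th:main}
  Let $\V$ be a locally finite discriminator variety such that $\K$ is stable,
  comes from a quasivariety, or has unions. Then $\V$ is decidable if, and only
  if, $\K$ is narrow and the equational theory of~$\V$ is decidable. If $\V$ is
  finitely based, it is decidable when $\K$ is narrow and hereditarily undecidable
  otherwise.
\end{theorem}

\noindent
The only locally finite discriminator varieties not covered by
Theorems~\ref{th:undecidable} and~\ref{th:decidable} are those for which $\K$ is
narrow but not steady. By the results of this section such a class would be
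unstable, would not come from a quasivariety, and would not have unions. We do not
know whether one exists.

\end{document}
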